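\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nA}{\nabla_{\!A}}
\newcommand{\cf}{\mathfrak p_A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title{Horizontal loops and the magnetic Hardy inequality in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short and elementary proof of the theorem of Cassano, Franceschi, Krej\v{c}i\v{r}\'{\i}k and Prandi that magnetic fields improve the Garofalo--Lanconelli inequality in the Heisenberg group.
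Compact embeddings and spectral theory are replaced by integration along the translates of a single horizontal loop, which treats smooth and Aharonov--Bohm potentials together.
The proof produces an everywhere positive Hardy weight, and so answers a question of those authors.
\end{abstract}

\section{Introduction}

The classical Hardy inequality says that the operator $-\Delta-(n-2)^2/(4|x|^2)$ is non-negative in $L^2(\R^n)$, $n\ge2$.
This operator is \emph{critical}, meaning that it dominates no non-trivial non-negative function.
The work of Laptev and Weidl \cite{LW99} and of Weidl \cite{Weidl} showed that a magnetic field makes it \emph{subcritical}.

We are concerned with the same phenomenon in the Heisenberg group $\bH^1$, that is, in $\R^3$ equipped with the orthonormal horizontal frame
\[
  X:=\partial_x-\frac y2\,\partial_z,\qquad Y:=\partial_y+\frac x2\,\partial_z
\]
and the sub-Laplacian $\Delta:=X^2+Y^2$.
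Set $r:=(x^2+y^2)^{1/2}$ and $\rho:=(r^4+16z^2)^{1/4}$.
The role of the Hardy inequality is played here by the inequality
\begin{equation}\label{eq:GL}
  -\Delta\ge\frac{r^2}{\rho^4}\qquad\mbox{in}\qquad L^2(\bH^1)
\end{equation}
of Garofalo and Lanconelli \cite{GL}, and the operator $-\Delta-r^2/\rho^4$ is again critical.

Cassano, Franceschi, Krej\v{c}i\v{r}\'{\i}k and Prandi \cite{CFKP} introduced magnetic fields in $\bH^1$ and proved that they make this operator subcritical.
Our aim is to prove their theorem, in a stronger form, using only the fundamental theorem of calculus, integration by parts and the Cauchy--Schwarz inequality.

\section{Main results}

\subsection{Horizontal magnetic fields}

We adopt the setting of \cite{CFKP}.
Let $\omega:=dz-\frac12(x\,dy-y\,dx)$ be the contact form, let $\cZ:=\{r=0\}$ be the center, and let $M$ be either $\bH^1$ or $\bH^1\setminus\cZ$.
A \emph{vector potential} is a smooth real $1$-form $A=A_x\,dx+A_y\,dy$ on $M$, considered modulo~$\omega$.
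Its \emph{magnetic field} is its differential in the sense of Rumin \cite{Rumin},
\begin{equation}\label{eq:B}
  B:=d\tilde A,\qquad \tilde A:=A_x\,dx+A_y\,dy+(XA_y-YA_x)\,\omega .
\end{equation}
We write $\nabla u:=(Xu)X+(Yu)Y$ and $\nA u:=\nabla u+iu\,(A_xX+A_yY)$, and we set
\begin{equation}\label{eq:form}
  \cf(u):=\int_{\bH^1}\Big(|\nA u|^2-\frac{r^2}{\rho^4}|u|^2\Big)\,dq,
  \qquad u\in C_c^\infty(M).
\end{equation}
Here $dq$ is the Lebesgue measure, and $u$ and $\nA u$ are extended by zero outside~$M$.
For $W\ge0$, the inequality $-\Delta_A-r^2/\rho^4\ge W$ means that $\cf(u)\ge\int W|u|^2\,dq$ for all $u\in C_c^\infty(M)$.
By Fatou's lemma, it then holds on the whole form domain of the Friedrichs extension.

We consider two types of potentials:
\begin{enumerate}
  \item[(i)] \emph{smooth potentials}: $M=\bH^1$ and $B\not\equiv0$;
  \item[(ii)] \emph{Aharonov--Bohm potentials}: $M=\bH^1\setminus\cZ$ and $A=\alpha\,d\varphi+df \bmod\omega$, where $\alpha\in\R\setminus\bZ$, $\varphi$ is the polar angle of $(x,y)$, and $f\in C^\infty(M)$ is real.
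\end{enumerate}

\subsection{Improved Hardy inequalities}

Weidl's Euclidean improvement \cite{Weidl} has a compactly supported weight.
Its counterpart in $\bH^1$ is the following theorem.

\begin{theorem}[{\cite[Thm.~2.4]{CFKP}}]\label{thm:local}
Let $A$ be of type (i) or (ii), and let $\Omega\subset\bH^1$ be a bounded open set.
Then there is $c(A,\Omega)>0$ such that
\begin{equation}\label{eq:local}
  -\Delta_A-\frac{r^2}{\rho^4}\ge c(A,\Omega)\,\chi_\Omega
  \qquad\mbox{in}\qquad L^2(\bH^1).
\end{equation}
For type (i), the constant depends on $A$ only through $B$.
\end{theorem}

In \cite{CFKP} it is further assumed that $\partial\Omega$ is Lipschitz and, for type (i), that $B\not\equiv0$ on~$\Omega$.
We need neither assumption.

In $\R^n$ the weight can be taken positive everywhere, by a result of Cazacu and Krej\v{c}i\v{r}\'{\i}k \cite{CK} (see also \cite{EP}).
In the plane, Kova\v{r}\'{\i}k and Rossaro \cite{KR} obtained the weight $|x|^{-2}(1+\log^2|x|)^{-1}$.
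The existence of a positive weight in $\bH^1$ is posed as an open problem in \cite{CFKP}.
Our proof of Theorem~\ref{thm:local} gives one directly.

\begin{theorem}\label{thm:global}
Let $A$ be of type (i) or (ii).
Then there is $c(A)>0$ such that
\begin{equation}\label{eq:global}
  -\Delta_A-\frac{r^2}{\rho^4}\ge\frac{c(A)}{\rho^2\,(1+\log^2\rho)}
  \qquad\mbox{in}\qquad L^2(\bH^1).
\end{equation}
For type (i), the constant depends only on $B$.
\end{theorem}

\subsection{Method of proof}

The only earlier proof of Theorem~\ref{thm:local} that we know of is the one in \cite[Sec.~7.2]{CFKP}.
It first shows that a Neumann realization of the operator on $\Omega$ has discrete spectrum.
This rests on the sub-elliptic Rellich--Kondrachov theorem, on the unweighted Hardy inequality of \cite{BCX} and, for type (ii), on a separate Hardy inequality from the center, proved by Fourier decomposition.
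A zero eigenvalue is then excluded by means of the simplicity of the non-magnetic ground state and the equality case of the diamagnetic inequality.

We use none of these results. The argument has three steps.
\begin{enumerate}
  \item There is a horizontal loop along which the circulation of $A$ is not in $2\pi\bZ$ (Section~\ref{sec:loops}).
  \item Going once around such a loop bounds $|v|$ by the line integral of $|\nA v|$. Averaging over translations gives an $L^2$ bound on every compact set (Section~\ref{sec:poincare}).
  \item For $v=\rho u$, two integrations by parts reduce \eqref{eq:global} to this bound on one fixed compact set (Section~\ref{sec:hardy}).
\end{enumerate}

The ingredients have well-known antecedents.
Lower bounds in terms of the holonomy along loops appear in \cite{LW99} for concentric circles, and in \cite{BBC,CS} on Riemannian manifolds.
Averaging over the translates of a curve is the usual way of proving Poincar\'e inequalities on Lie groups, see \cite{Varopoulos,SC}.
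The ground state substitution $v=\rho u$ is classical and also occurs in \cite{CFKP}, and passing from a local inequality to a logarithmic weight is the scheme of \cite{CK,KR}.
We make that passage by the standard vector field method; see \cite{DFFP} for related vector fields in $\bH^1$.

\section{Horizontal loops in the Heisenberg group}\label{sec:loops}

\subsection{Horizontal curves}

The fields $X,Y$ satisfy $[X,Y]=\partial_z$ and are left-invariant for the product
\[
  (x,y,z)*(x',y',z')=\Big(x+x',\,y+y',\,z+z'+\frac{xy'-x'y}{2}\Big).
\]
Left and right translations have Jacobian $1$, so they preserve $dq$.

A \emph{horizontal curve} is a piecewise smooth curve tangent to $\operatorname{span}\{X,Y\}$, that is, one with $\dot z=\frac12(x\dot y-y\dot x)$.
We parametrize it by arc length $s$ and call it a \emph{loop} if it is closed.
Left translations preserve horizontal curves and their arc length.
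Since $\omega$ vanishes along a horizontal curve $\gamma$ in $M$, the circulation $\int_\gamma A$ is well defined.

Given $q=(x,y,z)$, let $\sigma_q$ be the curve that starts at $0$ and follows the flows of $X,Y,X,Y,X,Y$ for the respective signed times
\[
  x,\quad y,\quad 1,\quad a,\quad -1,\quad -a,\qquad\mbox{where } a:=z-xy/2 .
\]
The first two segments end at $(x,y,xy/2)$, and the last four add $(0,0,a)$.
Thus $\sigma_q$ is a horizontal polygonal path from $0$ to $q$ whose vertices are polynomials in~$q$.
In particular, any two points of $\bH^1$ are joined by a horizontal curve.

\subsection{A loop with non-trivial holonomy}

The assumptions $B\not\equiv0$ and $\alpha\notin\bZ$ enter only through the following lemma.

\begin{lem}\label{lem:loop}
If $A$ is of type (i) or (ii), there is a horizontal loop $\gamma$ in $M$ such that $\int_\gamma A\notin2\pi\bZ$.
\end{lem}

\begin{proof}
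(i) The function $f(q):=\int_{\sigma_q}A$ is smooth.
If $A_x=Xf$ and $A_y=Yf$ everywhere, then \eqref{eq:B} gives $\tilde A=df$ and $B=0$.
So there is a point $q$ where, say, $A_x\ne Xf$; the case $A_y\neq Yf$ is identical.
Put $q_\tau:=q*(\tau,0,0)$.
Follow $\sigma_q$, then the flow of $X$ from $q$ to $q_\tau$, then $\sigma_{q_\tau}$ backwards.
The circulation along this loop is
\[
  f(q)+\int_0^\tau A_x(q_s)\,ds-f(q_\tau)=\int_0^\tau(A_x-Xf)(q_s)\,ds ,
\]
and its absolute value lies in $(0,2\pi)$ for small $\tau>0$.

(ii) In the $(x,y)$-plane, start at $(1,0)$, run counterclockwise around the unit circle centered at $(0,0)$, and then clockwise around the unit circle centered at $(2,0)$.
Along a horizontal lift of this figure eight, $z$ changes by the signed area $\pi-\pi=0$.
Hence the lift is a loop.
It avoids $\cZ$ and winds around it once, so its circulation is $2\pi\alpha$.
\end{proof}

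\section{A local magnetic Poincar\'e inequality}\label{sec:poincare}

In this section we turn the loop of Lemma~\ref{lem:loop} into an $L^2$ estimate.

\begin{proposition}\label{prop:poincare}
Let $A$ be of type (i) or (ii), and let $K\subset\bH^1$ be compact.
Then there are a bounded open set $K'\subset\bH^1$ and a constant $C>0$ such that
\begin{equation}\label{eq:poincare}
  \int_K|v|^2\,dq\le C\int_{K'}|\nA v|^2\,dq,\qquad\forall v\in C_c^\infty(M).
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma:[0,\ell]\to M$ be a horizontal curve and set $\theta(s):=\int_0^sA(\dot\sigma)$.
The derivative of $e^{i\theta}\,v(\sigma)$ is $e^{i\theta}\,\nA v(\sigma)\cdot\dot\sigma$.
Therefore
\begin{equation}\label{eq:transport}
  \Big|e^{i\int_\sigma A}\,v(\sigma(\ell))-v(\sigma(0))\Big|\le\int_\sigma|\nA v|\,ds ,
\end{equation}
and in particular
\begin{equation}\label{eq:modulus}
  |v(\sigma(0))|\le|v(\sigma(\ell))|+\int_\sigma|\nA v|\,ds .
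\end{equation}
Inequality \eqref{eq:modulus} remains true if $\sigma$ is not contained in $M$.
Indeed, if $v(\sigma(0))\neq0$, we apply it to the arc of $\sigma$ up to the first zero of $v$, which lies in $\supp v\subset M$.

Let $\gamma$ be the loop of Lemma~\ref{lem:loop}, with base point $p$.
By continuity, there are $\delta\in(0,1]$ and a bounded open neighborhood $U$ of $0$ such that
\[
  g*\gamma\subset M\qquad\mbox{and}\qquad\Big|e^{i\int_{g*\gamma}A}-1\Big|\ge\delta,
  \qquad\forall g\in U.
\]
Then \eqref{eq:transport} gives $\delta\,|v(g*p)|\le\int_{g*\gamma}|\nA v|\,ds$ for $g\in U$.

Now fix $q_0\in K$ and a horizontal curve $\sigma$ in $\bH^1$ from $q_0$ to $p$.
Let $\Gamma:[0,L]\to\bH^1$ be $\sigma$ followed by $\gamma$.
Combining the last estimate with \eqref{eq:modulus} for $g*\sigma$, we obtain
\[
  \delta\,|v(g*q_0)|\le\int_0^L|\nA v|\big(g*\Gamma(s)\big)\,ds,\qquad\forall g\in U.
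\]
We square, apply the Cauchy--Schwarz inequality and integrate over $g\in U$.
Since right translations preserve the measure, this yields
\begin{equation}\label{eq:average}
  \delta^2\int_{U*q_0}|v|^2\,dq
  \le L\int_0^L\!\int_{U*\Gamma(s)}|\nA v|^2\,dq\,ds
  \le L^2\int_{U*\Gamma([0,L])}|\nA v|^2\,dq .
\end{equation}
Here $\delta$, $U$ and $\Gamma$ do not depend on $v$.
Finitely many of the open sets $U*q_0$ cover $K$, and \eqref{eq:poincare} follows by summation.
\end{proof}

\begin{remark}
A uniform field $B=(b_1\,dx+b_2\,dy)\wedge\omega\ne0$, with $b_1,b_2\in\R$, is left-invariant.
By Stokes' theorem, $\int_{g*\gamma}A$ is then independent of $g$.
So \eqref{eq:average} holds with $U=\bH^1$ and gives $\inf\sigma(-\Delta_A)>0$, which is the positivity assertion of \cite[Thm.~2.1]{CFKP}.
\end{remark}

\section{Magnetically improved Hardy inequalities}\label{sec:hardy}

In this section we reduce \eqref{eq:global} to Proposition~\ref{prop:poincare} and conclude.

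\subsection{Reduction to a compact set}

For horizontal fields we have $\Div(V_1X+V_2Y)=XV_1+YV_2$.
Differentiating $\rho^4$ gives
\[
  \rho^3\nabla\rho=(r^2x-4yz)\,X+(r^2y+4xz)\,Y ,
\]
a field of norm $r\rho^2$ and divergence $6r^2$.
Hence, with $E:=xX+yY$ and $\psi:=r^2/\rho^2\in[0,1]$, we have on $\bH^1\setminus\{0\}$
\begin{equation}\label{eq:rho}
  |\nabla\rho|^2=\psi,\qquad \Div(\rho^{-3}\nabla\rho)=0,\qquad
  E\cdot\nabla\rho=\rho\,\psi^2,\qquad \Div E=2 .
\end{equation}
Moreover, since $A$ is real, $\nabla|v|^2=2\Re(\bar v\,\nA v)$.

\begin{lem}\label{lem:reduction}
Let $A$ be any vector potential on $M$, let $u\in C_c^\infty(M\setminus\{0\})$, and set $v:=\rho u$.
Then
\begin{equation}\label{eq:gs}
  \cf(u)=\int_{\bH^1}\frac{|\nA v|^2}{\rho^2}\,dq
\end{equation}
and, with $K:=\{e^{-3}\le\rho\le e^3\}$,
\begin{equation}\label{eq:reduction}
  I:=\int_{\bH^1}\frac{|u|^2}{\rho^2(1+\log^2\rho)}\,dq
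  \le144\,\cf(u)+18\int_K\frac{|v|^2}{\rho^4}\,dq .
\end{equation}
\end{lem}

\begin{proof}
From $\nA u=\rho^{-1}\nA v-\rho^{-2}v\nabla\rho$ we get
\[
  |\nA u|^2=\frac{|\nA v|^2}{\rho^2}-\frac{\nabla\rho}{\rho^3}\cdot\nabla|v|^2+\frac{r^2}{\rho^4}|u|^2 .
\]
The middle term integrates to zero by \eqref{eq:rho}, which proves \eqref{eq:gs}.

Next, put $t:=\log\rho$ and $h:=(1+t^2)^{-1}$, so that $I=\int h\rho^{-4}|v|^2\,dq$, and define
\[
  V:=h\,\frac{E}{\rho^4}-5\,t\,h\,\frac{\nabla\rho}{\rho^3}.
\]
(The second term is the usual multiplier for a logarithmic Hardy inequality. The first compensates for the vanishing of $\nabla\rho$ on $\cZ$.)
We have $|V|\le(1+5|t|)\,h\rho^{-3}\le6\sqrt h\,\rho^{-3}$.
With primes denoting derivatives in $t$, we also have $|h'|\le h$ and $(th)'=2h^2-h$.
Hence \eqref{eq:rho} and $0\le\psi\le1$ give
\begin{align*}
  \rho^4\Div V&=2h+(h'-4h)\,\psi^2+5(h-2h^2)\,\psi\\
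  &\ge2h+5h\,(\psi-\psi^2)-10h^2\psi\ \ge\ h\,(2-10h).
\end{align*}
Since $h\le1$ everywhere and $h<1/10$ outside $K$, it follows that $\rho^4\Div V\ge h-9\chi_K$.
Integrating by parts, and then using the Cauchy--Schwarz inequality and \eqref{eq:gs}, we find
\begin{align*}
  I-9\int_K\frac{|v|^2}{\rho^4}\,dq
  &\le\int_{\bH^1}|v|^2\Div V\,dq
  \le2\int_{\bH^1}|V|\,|v|\,|\nA v|\,dq\\
  &\le12\sqrt{I\,\cf(u)}\le\frac I2+72\,\cf(u).
\end{align*}
This is \eqref{eq:reduction}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:global}]
Let $u\in C_c^\infty(M\setminus\{0\})$, and let $v$ and $K$ be as in Lemma~\ref{lem:reduction}.
By Proposition~\ref{prop:poincare} and \eqref{eq:gs},
\[
  \int_K\frac{|v|^2}{\rho^4}\,dq\le e^{12}\,C\int_{K'}|\nA v|^2\,dq
  \le e^{12}\,C\,\Big(\sup_{K'}\rho^2\Big)\,\cf(u).
\]
Inserting this in \eqref{eq:reduction} proves \eqref{eq:global} for such $u$.

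For type (ii) there is nothing to add, since $0\notin M$.
For type (i) and $u\in C_c^\infty(\bH^1)$, we apply the inequality to $u_\varepsilon:=\eta(\rho/\varepsilon)\,u$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$.
The field $\nA(u_\varepsilon-u)$ is $O(1/\varepsilon)$ and is supported in $\{\rho\le2\varepsilon\}$, a set of measure $O(\varepsilon^4)$.
Thus $\nA u_\varepsilon\to\nA u$ in $L^2$, and Fatou's lemma gives \eqref{eq:global} for~$u$.

Inequality \eqref{eq:local} follows because $\rho^2(1+\log^2\rho)$ is bounded on~$\Omega$.
Finally, if $A$ and $A'$ are of type (i) and have the same field, then $\tilde A'-\tilde A$ is a closed form on $\R^3$, hence equal to $df$ with $f$ real and smooth.
Then $\mathfrak p_{A'}(u)=\cf(e^{if}u)$, so the best constants in \eqref{eq:local} and \eqref{eq:global} are the same for $A$ and~$A'$.
\end{proof}

\begin{remark}
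It is important to substitute $v=\rho u$ before restricting to a bounded set.
The integrand of \eqref{eq:gs} is non-negative, whereas that of \eqref{eq:form} is not: for $A=0$ and $u=1$ on $\Omega$, its integral over $\Omega$ is negative.
\end{remark}

\begin{remark}
For type (i), the weight in \eqref{eq:global} cannot be multiplied by a positive function tending to infinity as $\rho\to0$.
If $A$ has compact support, the same is true as $\rho\to\infty$.
To see this, take $v=\phi(T^{-1}\log\rho)$ with a real non-zero $\phi\in C_c^\infty((1,2))$, and let $T\to-\infty$ or $T\to+\infty$, respectively.
By homogeneity, the image of the measure $\rho^{-4}dq$ under $t=\log\rho$ is a multiple of $dt$.
Hence $I$ is comparable to $1/|T|$, while \eqref{eq:gs} gives $\cf(u)=\int\rho^{-2}(|\nabla v|^2+|A|^2v^2)\,dq=O(1/|T|)$.
\end{remark}

\end{document}
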